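\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title{Convergence to equilibrium and algorithmic threshold for the cavity approach to the clique problem on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, at every temperature, the exact exponent of the mixing time of two Markov chains that search for large cliques in a dense random graph: the cavity algorithm in a strong field and the conservative Metropolis chain. In the glassy regime the exponent exceeds the usual overlap barrier. We also construct a metastable phase with an explicit free energy. With it we prove that, in time $n^{o(\log n)}$, tempered versions of these chains go beyond the freezing energy and stop exactly at the energy of the greedy algorithm.
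\end{abstract}

\tableofcontents

\section{Introduction}

The largest clique of the random graph $G(n,p)$ has about $2\log_b n$ vertices, where $b=1/p$. A greedy search finds one of half that size, and Karp \cite{Karp} asked whether a polynomial time algorithm can gain a constant factor. The question is open. For the largest clique, the best known running time is still $n^{(1/2+o(1))\log_b n}$, see \cite{LPPV}.

The cavity algorithm of \cite{ISS} is a Markov chain on the sets of $k$ vertices, in which every missing link costs energy. Gaudilli\`ere, Scoppola, Scoppola and Viale \cite{GSSV} found its equilibrium phase diagram, and left its convergence to equilibrium for later work. We take up two dynamical questions. How long does the chain need to reach equilibrium? And how low an energy can be reached on much shorter time scales?

For related chains, slow mixing or failure to find large cliques was proved by Jerrum \cite{J}, Coja-Oghlan and Efthymiou \cite{CE}, Gamarnik and Zadik \cite{GZ}, and Chen, Mossel and Zadik \cite{CMZ}. Such proofs locate a bottleneck in an order parameter, like the size of a clique or the overlap with a reference configuration. The same idea, which goes back to Franz and Parisi \cite{FP}, bounds the relaxation time of mean field spin glasses from below \cite{BJ}. An exact rate is known for the random energy model \cite{FIKP}, where the energies are independent. When they are correlated, the best configurations at a given overlap may lie on no good path, and the overlap barrier need not be the true one.

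We obtain three kinds of results. First, for $k$ between the easy size and the clique number, the mixing time is $\exp\{(\Gamma(\beta)+o(1))k^2\}$, with an explicit $\Gamma(\beta)$ at every inverse temperature $\beta$. Second, the energy barrier that separates the $k$-cliques equals the energy $E_*k^2$ of the $k$-set built by the greedy algorithm. Third, $E_*$ is the threshold of simulated tempering on time scales $n^{o(\log n)}$, and simulated annealing with restarts also reaches it.

The energy $E_*$ is strictly lower than the one at which the Gibbs measure freezes. In the Gaussian version of the problem, the greedy value was found by Gamarnik and Li \cite{GL} and is optimal among online algorithms \cite{BGG}. Erba, Krzakala, P\'erez Ortiz and Zdeborov\'a \cite{EKPZ} observed that it lies inside a frozen phase, where equilibrium dynamics is expected to be stuck. The greedy algorithm relies on an ordering of the vertices. Our chains know nothing about orderings, and yet they reach the same value. For numerical evidence of the efficiency of tempering on sparse graphs, see \cite{AR}.

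The proofs have two ingredients. The upper bounds use canonical paths \cite{LP}, which here renew the vertices of a configuration in the order of a Gray code. The lower bounds use a cut that is not a level set of any order parameter. It encloses the configurations that can be assembled without passing through a set with an unlikely extension. We measure this with an almost submodular entropy, modelled on the predimensions of Hrushovski \cite{H} and of Shelah and Spencer \cite{SS}. The idea that any way of assembling a clique meets a bottleneck comes from Rossman \cite{R}. Formulas analogous to our free energy appear for algorithms on the continuous random energy model \cite{AM,Ho}.

We now fix the notation.

\subsection{Random graphs and the greedy energy}

Fix $p\in(0,1)$ and $c>1$. As in \cite{GSSV}, the large parameter is $k$, and $n=n_k$ satisfies
\[
\frac{\ln n}{k}\longrightarrow\lambda:=\frac{\Lambda}{c},\qquad \Lambda:=\ln\frac1p .
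\]
Thus $k\sim c\log_b n$, and $e^{\Theta(k^2)}=n^{\Theta(\log n)}$. On $V=\{1,\dots,n\}$ let the variables $J_{ij}=J_{ji}$ be independent, equal to $0$ (an edge) with probability $p$ and to $1$ (a missing link) otherwise. For $A\subset V$ and $v\notin A$ put
\[
H(A)=\sum_{\{i,j\}\subset A}J_{ij},\qquad H(v;A)=\sum_{j\in A}J_{vj},\qquad w_\beta(A)=e^{-\beta H(A)} .
\]
The configuration space $\cX$ consists of the $k$-subsets of $V$, and $\mu_0$ is the uniform law on it. Two configurations are \emph{neighbours} if they share $k-1$ vertices. For $\cA\subset\cX$, the boundary $\partial\cA$ is the set of elements of $\cA$ with a neighbour outside $\cA$, and $w_\beta(\cA)=\sum_{\sigma\in\cA}w_\beta(\sigma)$.

We use the two functions of \cite{GSSV},
\[
f(\beta)=-\ln\big[p+(1-p)e^{-\beta}\big],\qquad I_p(x)=x\ln\frac{x}{1-p}+(1-x)\ln\frac{1-x}{p}.
\]
Given a set of $yk$ vertices, about $e^{k(\lambda-yI_p(x))}$ further vertices miss a fraction $x$ of their links to it. This motivates the following definitions, for $y\in[0,1]$ and $\beta\ge0$:
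\begin{align*}
\xi(y)&=\min\{x\in[0,1-p]:\ yI_p(x)\le\lambda\}, & x_\beta(y)&=\max\{f'(\beta),\xi(y)\},\\
s_\beta(y)&=\lambda-yI_p(x_\beta(y)), & \varphi_\beta(y)&=s_\beta(y)-\beta y\,x_\beta(y).
\end{align*}
With $u^\pm=\max\{\pm u,0\}$, set
\begin{equation}\label{defs}
\Phi(\beta)=\int_0^1\!\varphi_\beta\,dy,\quad
\Gamma(\beta)=\int_0^1\!\varphi_\beta^-\,dy,\quad
E(\beta)=\int_0^1\! y\,x_\beta\,dy,\quad
E_*=\int_0^1\! y\,\xi\,dy .
\end{equation}
The \emph{greedy energy} $E_*$ corresponds to adding, $k$ times, a vertex with as few missing links as possible. It is positive because $c>1$. Finally, let $\beta_d$ be the solution of $I_p(f'(\beta_d))=\lambda$, and let $M_\beta=\max\{1,\beta/\beta_d\}$. For $\beta>\beta_d$, a vertex with the equilibrium density $f'(\beta)$ of missing links to a given configuration typically does not exist. This is the frozen, or glassy, regime. It begins at the energy $E(\beta_d)=\xi(1)/2>E_*$.

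\subsection{The cavity algorithm}

Identifying configurations with their indicator vectors, let
\[
H(\sigma,\tau)=\frac12\sum_{i\ne j}J_{ij}\sigma_i\tau_j+\frac{\tilde hk}{2}\,|\tau\setminus\sigma|,\qquad
\pi_\beta(\sigma)=\sum_{\tau\in\cX}e^{-\beta H(\sigma,\tau)} .
\]
The \emph{cavity algorithm} has transition probabilities $P_\beta(\sigma,\tau)=e^{-\beta H(\sigma,\tau)}/\pi_\beta(\sigma)$. We have halved the pair Hamiltonian of \cite{GSSV} so that $H(\sigma,\sigma)=H(\sigma)$; our $\beta$ is therefore twice theirs. We always assume the \emph{strong field} condition
\begin{equation}\label{strong}
\tilde h>1+2\lambda/\beta .
\end{equation}
This is part of the region (A) of \cite{GSSV}, the phase in which the chain looks for cliques.

The \emph{Metropolis chain} stays put with probability $1/2$. Otherwise it proposes a uniform neighbour $\tau$ of $\sigma$ and accepts it with probability $\min\{1,w_\beta(\tau)/w_\beta(\sigma)\}$. For this chain we put $\pi_\beta=w_\beta$.

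From now on $P_\beta$ is either of these chains, and $P_0$ is always the Metropolis chain. Both are reversible for $\pi_\beta$. The Dirichlet form and the relaxation time are
\[
\cE_\beta(g)=\frac12\sum_{\sigma,\tau}\pi_\beta(\sigma)P_\beta(\sigma,\tau)(g(\sigma)-g(\tau))^2,\qquad
\trel=\sup_g\frac{\min_{u\in\mathbb R}\sum_\sigma\pi_\beta(\sigma)(g(\sigma)-u)^2}{\cE_\beta(g)} ,
\]
and $\tmix$ is the total variation mixing time from the worst start. We use only the following properties, which are checked in Appendix \ref{AB}.

\begin{lemma}\label{dyn}
For large $k$ and every graph:
\begin{itemize}
\item[(P1)] $w_\beta\le\pi_\beta\le2w_\beta$ and $P_\beta(\sigma,\sigma)\ge1/2$;
\item[(P2)] $P_\beta(\sigma,\tau)\ge e^{-O(k)}$ if $\sigma$ and $\tau$ are neighbours;
\item[(P3)] $\cE_\beta(\one_\cA)\le e^{O(k)}w_\beta(\partial\cA)$ for every $\cA\subset\cX$.
\end{itemize}
\end{lemma}

We also consider two standard ways of varying the temperature. Fix $\bar\beta>0$ and an integer $L\ge1$. Put
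\[
\Delta=\bar\beta/L,\qquad\beta_i=i\Delta,\qquad T=\exp\{M_{\bar\beta}\Delta^2k^2\},\qquad\bar\pi_\beta=e^{-k^2\Phi(\beta)}\pi_\beta .
\]
For the cavity algorithm, (\ref{strong}) is assumed at each $\beta_i>0$.

\emph{Simulated tempering} \cite{MP} is a chain on the pairs $(i,\sigma)\in\{0,\dots,L\}\times\cX$, started at $i=0$ with $\sigma\sim\mu_0$. With probability $1/2$ it updates $\sigma$ by $P_{\beta_i}$. With probability $1/4$ each, it proposes $j=i\pm1$. If $0\le j\le L$, it accepts with probability $\min\{1,\bar\pi_{\beta_j}(\sigma)/\bar\pi_{\beta_i}(\sigma)\}$. Note that the levels are weighted by $\Phi$, and not by the equilibrium free energy.

A run of \emph{simulated annealing} starts from $\mu_0$. For $i=1,\dots,L$ in turn it makes $t_i$ steps of $P_{\beta_i}$, where the $t_i$ are independent and $\Pr(t_i=t)=T^{-1}(1-1/T)^t$ for $t\ge0$.

\subsection{Results}

\begin{theorem}\label{main}
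Fix $p\in(0,1)$, $c>1$, positive numbers $\beta,\bar\beta,\eps$, and $L\ge1$. For almost every graph the following statements hold as $k\to\infty$.
\begin{itemize}
\item[i)] If $c<2$, then
\[
\lim\frac{\ln\tmix}{k^2}=\lim\frac{\ln\trel}{k^2}=\Gamma(\beta).
\]
\item[ii)] If $c<2$, let $H_{\rm conn}$ be the least number such that any two $k$-cliques are joined by a path of neighbours along which $H\le H_{\rm conn}$. Then $H_{\rm conn}/k^2\to E_*$.
\item[iii)] There is $\alpha>0$ with the following property. If $P_\beta$ is started from the greedy measure $\nu_\beta$ of Section \ref{S2}, then, with probability tending to $1$,
\[
|H(\sigma_t)/k^2-E(\beta)|\le\eps\qquad\text{for all }t\le e^{\alpha k^2}.
\]
\item[iv)] With probability tending to $1$, simulated tempering
\begin{itemize}
\item[(a)] visits a configuration with $H\le(E(\bar\beta)+\eps)k^2$ by time $T$;
\item[(b)] visits none with $H\le(E_*-\eps)k^2$ by time $e^{\alpha k^2}$, for any fixed $\alpha<\beta_d\,\eps$;
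\item[(c)] visits no $k$-clique by time $e^{\alpha k^2}$, for any fixed $\alpha<\frac\Lambda2(1-1/c)^2$.
\end{itemize}
\item[v)] A run of simulated annealing ends with $H\le(E(\bar\beta)+\eps)k^2$ with probability at least $\exp\{-(M_{\bar\beta}\bar\beta^2/L+o(1))k^2\}$.
\end{itemize}
\end{theorem}

\begin{remark}
We have $\Gamma(\beta)=0$ if $f(\beta)\le\lambda$. Otherwise
\begin{equation}\label{Gam}
\Gamma(\beta)=\frac{\lambda^2}{2f(\beta)}-\Phi(\beta)>0 .
\end{equation}
This equals $(f(\beta)-\lambda)^2/(2f(\beta))$ up to $\beta_d$, changes form there, and is asymptotic to $\beta E_*$ as $\beta\to\infty$. So there are two dynamical transitions, although the equilibrium free energy $\lambda-f(\beta)/2$ found in \cite{GSSV} for $c\le 2$ is analytic. For $\beta>\beta_d$ we have $\Phi(\beta)<\lambda-f(\beta)/2$ and $E(\beta)>f'(\beta)/2$, so iii) describes a phase out of equilibrium.
\end{remark}

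\begin{remark}
The fractional moment bound on the configurations at overlap $ak$ with a typical clique gives the Franz--Parisi type barrier
\[
-\min_a\ \min_{0<m\le1}\int_a^1\frac{\lambda-yf(m\beta)}{m}\,dy .
\]
By Lemma \ref{calc}, $\Gamma(\beta)$ is the same expression with the minimum over $m$ moved inside the integral. The two agree for $\beta\le\beta_d$. For $\beta>\beta_d$ the best $m$ depends on $y$, and $\Gamma(\beta)$ is strictly larger.
\end{remark}

\begin{remark}
We have $E(\bar\beta)\downarrow E_*$ as $\bar\beta\to\infty$. Taking first $\bar\beta$ and then $L$ large, tempering and repeated annealing reach the energy $E_*+\eps$ in time $n^{\eps\log n}$. By (b), no choice of $\bar\beta$ and $L$ takes tempering below $E_*-\eps$ in time $n^{o(\log n)}$. The bound in (c) is $n^{(\frac12(c-1)^2-o(1))\log_b n}$. As $c\to\infty$, the gains over a random configuration at the freezing energy and at $E_*$ are in the ratio $1:\frac43$, which is the constant of \cite{GL,BGG}.
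\end{remark}

\begin{remark}
The theorem does not settle Karp's question. It does not cover weak fields, or the mixing time for $c\ge2$. It does not describe a typical single annealing run, or a quench from $\mu_0$. The times in iv)(a) and v) are not polynomial.
\end{remark}

\noindent{\bf Notation.} Error terms are uniform in the configurations and may depend on all fixed parameters. The exceptional events for the graph have probabilities summable in $k$, and auxiliary parameters can be taken in a countable set. So we discard these events by the Borel--Cantelli lemma. We write $\mathbb P,\mathbb E$ for the graph and $\Pr,{\rm E}$ for the algorithms.

\section{An upper bound on the relaxation time}\label{S2}

\subsection{The greedy measure}

Split $V$ into classes $V_1,\dots,V_k$ of size at least $\lfloor n/k\rfloor$. Let $b_i(l)=\binom{i-1}{l}(1-p)^lp^{i-1-l}$. Let $l_i$ be the least integer $l\ge\lfloor(i-1)f'(\beta)\rfloor$ with $nb_i(l)\ge k^5$, and put
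\[
N_i=\frac{nb_i(l_i)}{4k},\qquad Z_i=k^4+6ne^{-(i-1)f(\beta)} .
\]
For large $k$, $l_i$ exists and is at most $(i-1)(1-p)$. Stirling's formula and Lemma \ref{calc}(b) give, uniformly in $y=i/k$,
\begin{equation}\label{asym}
l_i=ky\,x_\beta(y)+o(k),\qquad\ln N_i=ks_\beta(y)+o(k),\qquad\ln Z_i=k\varphi_\beta^+(y)+o(k).
\end{equation}
The next lemma is a version of the estimate on the Fermi levels in \cite{GSSV}.

\begin{lemma}\label{levels}
Almost surely, for large $k$, for all $i\le k$ and all $A$ with $|A|=i-1$,
\[
|\{v\in V_i\setminus A:\ H(v;A)=l_i\}|\ge N_i,\qquad\sum_{v\notin A}e^{-\beta H(v;A)}\le Z_i .
\]
\end{lemma}

\begin{proof}
The first count is binomial with mean at least $2N_i\ge k^4/2$. It is below half its mean with probability at most $e^{-k^4/16}$. For each $l$, the number of $v\notin A$ with $H(v;A)=l$ exceeds $k^3+6nb_i(l)$ with probability at most $2^{-k^3}$. There are only $e^{O(k^2)}$ choices of $A$ and $l$.
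\end{proof}

To \emph{draw position $i$}, given $v_1,\dots,v_{i-1}$, means to choose $v_i$ uniformly in the first set of the lemma, with $A=\{v_1,\dots,v_{i-1}\}$. The \emph{greedy measure} $\nu_\beta$ is the law obtained by drawing the positions $1,\dots,k$ in this order. We view it as a law on tuples or on $\cX$. By (\ref{asym}),
\begin{equation}\label{warm}
H=(E(\beta)+o(1))k^2\ \text{ on the support of }\nu_\beta,\qquad\nu_\beta\le e^{o(k^2)}\bar\pi_\beta .
\end{equation}

\subsection{A recursive sweep}

Define words by $\Theta_k=(k)$ and $\Theta_i=(\Theta_{i+1},i,\Theta_{i+1})$. Given a tuple $\rho_0$ of $k$ distinct vertices, the \emph{sweep} reads the $2^k-1$ letters of $\Theta_1$. At the letter $i$ it redraws position $i$, given the current earlier entries, and leaves the other entries alone. Let $\rho_t$ be the tuple after $t$ letters.

When position $i$ is redrawn, every later position $j$ already holds a vertex of $V_j$. So the entries stay distinct. The positions untouched at time $t$ form an initial segment $\{1,\dots,a\}$, with $a=a(t)$ deterministic. We call the first $a$ entries the \emph{head} and the others the \emph{tail}. The sweep has three properties.
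\begin{itemize}
\item[(S1)] The final tuple has law $\nu_\beta$, whatever $\rho_0$ is. Indeed, the last occurrences of the letters $1,\dots,k$ come in this order.
\item[(S2)] Given $\rho_0$, any value of the tail of $\rho_t$ has probability at most $\prod_{i>a}N_i^{-1}$. Indeed, its entries were drawn at distinct deterministic times.
\item[(S3)] $H(\rho_t)\le H(\text{head})+\sum_{i>a}(l_i+1)$. Indeed, delete from $\Theta_1$ the letters larger than $i$. What remains begins and ends with $i$, and every second letter is $i$. So at most one earlier entry has changed since position $i$ was last drawn.
\end{itemize}

\begin{proposition}\label{flow}
For $\beta,\beta'\ge0$ and every function $g$ on $\cX$,
\begin{align}
\sum_{\sigma,\tau}w_\beta(\sigma)\nu_\beta(\tau)(g(\sigma)-g(\tau))^2&\le e^{k^2(\Gamma(\beta)+o(1))}\,\cE_\beta(g),\label{F1}\\
\sum_{\sigma,\tau}\nu_{\beta'}(\sigma)\nu_\beta(\tau)(g(\sigma)-g(\tau))^2&\le e^{k^2(-\Phi(\beta)+(\beta-\beta')^2/16+o(1))}\,\cE_\beta(g).\label{F2}
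\end{align}
Moreover $\nu_{\beta'}\le e^{k^2((\beta-\beta')^2/16+o(1))}\,\bar\pi_\beta$.
\end{proposition}

\begin{proof}
Start the sweep with parameter $\beta$ from a finite measure $\mathfrak m_0$ on tuples, and let $\mathfrak m_t$ be the resulting measure at time $t$. Suppose that $\mathfrak m_t(\rho)\le Bw_\beta(\rho)$ for all $t$ and all tuples $\rho$. Consecutive states are equal or neighbours. So (S1), the Cauchy--Schwarz inequality, (P1) and (P2) give
\[
\sum_{\sigma,\tau}\mathfrak m_0(\sigma)\nu_\beta(\tau)(g(\sigma)-g(\tau))^2\le4^kk!\,B\!\!\sum_{\rho,\rho'\text{ neighbours}}\!\!w_\beta(\rho)(g(\rho)-g(\rho'))^2\le Be^{o(k^2)}\cE_\beta(g).
\]

For (\ref{F1}), let $\mathfrak m_0$ be $w_\beta$ on increasing tuples. By Lemma \ref{levels}, the tuples with a given head have total mass at most $w_\beta(\text{head})\prod_{i>a}Z_i$. By (S2), (S3) and (\ref{asym}),
\[
\frac{\mathfrak m_t(\rho)}{w_\beta(\rho)}\le\prod_{i>a}\frac{Z_ie^{\beta(l_i+1)}}{N_i}
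=\exp\Big\{k^2\int_{a/k}^1(\varphi_\beta^+-\varphi_\beta)\,dy+o(k^2)\Big\}\le e^{k^2(\Gamma(\beta)+o(1))}.
\]

For (\ref{F2}), take $\mathfrak m_0=\nu_{\beta'}$. The probability and the energy of the head are controlled by (\ref{asym}) with $\beta'$, so
\[
\frac{\mathfrak m_t(\rho)}{w_\beta(\rho)}\le\exp\Big\{-k^2\int_0^{a/k}(s_{\beta'}-\beta yx_{\beta'})\,dy-k^2\int_{a/k}^1\varphi_\beta\,dy+o(k^2)\Big\}.
\]
Now apply Lemma \ref{calc}(c). The last claim is the case $t=0$.
\end{proof}

Take $u=\nu_\beta(g)$ in the definition of $\trel$. Jensen's inequality, (P1) and (\ref{F1}) give
\begin{equation}\label{upper}
\trel\le e^{k^2(\Gamma(\beta)+o(1))}.
\end{equation}

\section{The accessible configurations}\label{S3}

We construct a set $\cV\subset\cX$ whose boundary has small weight. There are three steps. First we define an entropy on sets of vertices. Then we use it to define $\cV$ and to describe its boundary. Last we turn this description into a bound on the weight.

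The construction has two variants, which we treat together. In the \emph{free} case we put $C=\emptyset$ and $\psi=0$. In the \emph{rooted} case, $\beta$ is fixed, $C$ is a $k$-clique, and $\psi:[0,1]\to[0,\infty)$ is a concave Lipschitz function with
\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi'(z)\le\lambda-zf(\beta)\quad\text{for almost every }z.
\end{equation}

\subsection{An almost submodular entropy}

Call a pair of vertices \emph{free} if it is not contained in $C$. For $A\subset V$, let $\omega(A)$ be the binary word that lists the $J_{ij}$ over the free pairs of $A$, in lexicographic order. For a word $\omega$ of length $N$ with $l$ ones, put ${\sf p}(\omega)=(1-p)^lp^{N-l}$. Let $K(\omega)$ be its prefix Kolmogorov complexity multiplied by $\ln2$. Fix $\kappa\in(0,1)$ and define
\[
\cI(A)=-\ln{\sf p}(\omega(A))-K(\omega(A)),\qquad
\delta(A)=\lambda\frac{|A\setminus C|}{k}+\psi\Big(\frac{|A\cap C|}{k}\Big)+\kappa\frac{|A|}{k}-\frac{\cI(A)}{k^2}.
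\]
In the free case one may think of $e^{k^2\delta(A)}$ as the expected number of sets as exceptional as $A$. Kolmogorov complexity serves only to treat all the ways of being exceptional at once.

Kraft's inequality gives $\mathbb Ee^{\cI(W)}=\sum_\omega e^{-K(\omega)}\le1$ for fixed sets $W$ and $C$. Consider the condition
\begin{equation}\label{count}
\sum_{W\subset V}e^{-k^2\delta(W)+\kappa k|W|/2}\le e^{2k}.
\end{equation}
For a fixed $C$ it depends only on the free pairs. Since $\psi\ge0$, the left side has mean at most $2^k(1+e^{-(\lambda+\kappa/2)k})^n\le e^k$ for large $k$. So (\ref{count}) fails with probability at most $e^{-k}$. \emph{We assume (\ref{count}) throughout this section.}

The next lemma is proved in Appendix \ref{AC}.

\begin{lemma}\label{delta}
The following hold for sets of size $O(k)$.
\begin{itemize}
\item[(a)] $\delta(\emptyset)=O(1/k)$, and $|\delta(A\cup\{v\})-\delta(A)|=O(1/k)$.
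\item[(b)] $\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B)+O(1/k)$.
\item[(c)] Let $B\subset B'$ have sizes $yk$ and $y'k$. Then
\[
\delta(B')-\delta(B)\le\int_y^{y'}(\lambda+\kappa-uf(\theta))\,du+\theta\,\frac{H(B')-H(B)}{k^2}+O(1/k)
\]
for $0\le\theta\le\beta$. If $B'\cap C=\emptyset$, this holds uniformly in $\theta\ge0$.
\end{itemize}
\end{lemma}

Put
\[
d(A)=\min_{W\supset A}\delta(W),\qquad r(A)=\delta(A)-d(A)\ge0 .
\]
The \emph{rarity} $r(A)$ is large when $A$ has an extension that a set of its kind is unlikely to have. The function $d$ is increasing. By (\ref{count}), for large $k$,
\begin{equation}\label{kraft}
\delta(W)\ge\frac{\kappa|W|}{2k}-\frac2k,\qquad
\sum_{A\subset V}e^{-k^2d(A)}\le\sum_W2^{|W|}e^{-k^2\delta(W)}\le e^{2k}.
\end{equation}
Also $\delta(A)\le(\lambda+\kappa)|A|/k+O(1/k)$, by (c) with $\theta=0$. Hence, for $|A|=O(k)$,
\begin{equation}\label{size}
\delta(W)\le\delta(A)\quad\Longrightarrow\quad|W|\le(2\lambda/\kappa+2)|A|+O(1).
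\end{equation}
So all the sets used below have size $O(k)$. By (a), adding a vertex changes $d$, and hence $r$, by $O(1/k)$.

Let $R=2\lambda/\kappa+4$. We fix a constant $D$ that serves for all sets of size at most $R^2k$: the error in (b), and the change of $\delta$ or $r$ when a vertex is added, are at most $D/k$.

\subsection{Ladders}

\begin{definition}
Fix $\gamma>0$. A \emph{ladder} is a chain $\emptyset=A_0\subset A_1\subset\dots\subset A_q$ such that, for all $j$,
\[
|A_j|\le Rk,\qquad|A_j\setminus A_{j-1}|\le\kappa k,\qquad r(A_j)+\frac{\kappa|A_j|}{Rk}<\gamma .
\]
Its \emph{top} is $A_q$. A configuration is \emph{accessible} if it is contained in the top of some ladder. We write $\cV$ for the set of accessible configurations.
\end{definition}

The vertices of the top that are not in the configuration act as scaffolding. We first show that useless scaffolding can be removed with no increase of $\gamma$ at all. The size term in the definition is there for this purpose.

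\begin{lemma}\label{prune}
Every $\sigma\in\cV$ lies in the top $X$ of a ladder with $q\le2R/\kappa+2$ steps, such that $|X|\le Rk-1$ and
\begin{equation}\label{min}
\delta(X)\le\delta(Y)+O(1/k)\qquad\text{whenever }\sigma\subset Y\subset X.
\end{equation}
\end{lemma}

\begin{proof}
Take a ladder for $\sigma$ with the fewest steps. Then $|A_{j+1}\setminus A_{j-1}|>\kappa k$ for $0<j<q$, which gives the bound on $q$. Let $X^*$ minimize $\delta$ among the sets between $\sigma$ and $A_q$. We claim that
\begin{equation}\label{claim}
r(A\cap X^*)\le r(A)+2D/k\qquad\text{for all }A\subset A_q .
\end{equation}
Let $W\supset A\cap X^*$ attain $d(A\cap X^*)$, and let $Y=W\cap A$. By Lemma \ref{delta}(b),
\[
d(A)\le\delta(W\cup A)\le\delta(W)+\delta(A)-\delta(Y)+D/k .
\]
So $r(A)\ge\delta(Y)-\delta(W)-D/k$. Next, $Y\cap X^*=A\cap X^*$, and $\delta(Y\cup X^*)\ge\delta(X^*)$ by minimality. A second use of (b) gives $\delta(Y)\ge\delta(A\cap X^*)-D/k$. This proves (\ref{claim}).

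Let $u_j=|A_j\setminus X^*|$, a nondecreasing sequence with $u_0=0$, and let $D'=2DR/\kappa$. Let $i$ be the first index with $u_{i+1}\ge(D'+1)(u_i+1)$, and let $i=q$ if there is none. Since $q$ is bounded, $u_i=O(1)$. Put
\[
X=X^*\cup A_i,\qquad A_j'=A_j\cap X.
\]
For $j\le i$ we have $A'_j=A_j$. For $j>i$, the set $A_j'$ consists of $A_j\cap X^*$ and $u_i$ more vertices. By (\ref{claim}),
\[
r(A_j')-r(A_j)\le\frac{D(u_i+2)}{k}\le\frac{\kappa D'(u_i+1)}{Rk}\le\frac{\kappa(u_j-u_i)}{Rk}=\frac{\kappa(|A_j|-|A_j'|)}{Rk}.
\]
So $(A_j')$ is a ladder with top $X$. Since $X\subset A_q$ differs from $X^*$ by $O(1)$ vertices, (\ref{min}) holds. The bound on $|X|$ follows from (\ref{size}), because $\delta(X^*)\le\delta(\sigma)$.
\end{proof}

The next lemma is the key point. A boundary configuration is rare, and yet it can be built along a chain on which the entropy is essentially largest at the end.

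\begin{lemma}\label{profile}
For every $\sigma\in\cV$ there are a number $\varrho\in[0,\gamma]$ and a chain $\emptyset=B_0\subset\dots\subset B_q=\sigma$, with $q=O(1)$ and $|B_j\setminus B_{j-1}|\le\kappa k$, such that
\begin{align}
d(\sigma)&\le\delta(\sigma)-\varrho+o(1),\label{pr1}\\
\delta(\sigma)-\delta(B_j)&\ge\varrho-\gamma-o(1)\qquad\text{for all }j.\label{pr2}
\end{align}
If $\sigma\in\partial\cV$, then $\varrho\ge\gamma-\kappa-o(1)$.
\end{lemma}

\begin{proof}
Take the ladder of Lemma \ref{prune}, and put $\varrho=r(X)$ and $B_j=A_j\cap\sigma$. We have $d(\sigma)\le d(X)=\delta(X)-\varrho$, so (\ref{pr1}) follows from (\ref{min}). By Lemma \ref{delta}(b) and (\ref{min}),
\[
\delta(\sigma)-\delta(B_j)\ge\delta(\sigma\cup A_j)-\delta(A_j)-o(1)\ge\delta(X)-\delta(A_j)-o(1).
\]
Since $\delta(A_j)<d(A_j)+\gamma\le d(X)+\gamma$, this gives (\ref{pr2}).

Finally, suppose that $\sigma$ has a neighbour $\tau\notin\cV$, with $\tau\setminus\sigma=\{v\}$. Appending $X\cup\{v\}$ to the ladder cannot give a ladder. Its size and the size of the step are allowed. Hence $r(X\cup\{v\})\ge\gamma-\kappa$, and so $\varrho\ge\gamma-\kappa-D/k$.
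\end{proof}

\subsection{The weight of $\cV$ and of its boundary}

\begin{proposition}\label{cut}
Let $\eta_\beta=(2M_\beta+\beta+1)\kappa$. For large $k$,
\[
w_\beta(\cV)\le e^{k^2(\Phi(\beta)+(M_\beta-1)\gamma+\eta_\beta)},\qquad
w_\beta(\partial\cV)\le e^{k^2(\Phi(\beta)-\gamma+\eta_\beta)} .
\]
In the free case, $\cV$ does not depend on $\beta$, and these bounds hold for every $\beta\ge0$.
\end{proposition}

\begin{proof}
Let $\sigma\in\cV$. With the chain of Lemma \ref{profile}, put $y_j=|B_j|/k$, $S_j=\delta(B_j)$ and $m_j=m_\beta(y_{j-1})$, where $m_\beta$ is the function of Lemma \ref{calc}(a). Then $1=m_1\ge\dots\ge m_q\ge1/M_\beta$. Lemma \ref{delta}(c) with $\theta=m_j\beta$ gives
\[
\frac{S_j-S_{j-1}}{m_j}\le(y_j-y_{j-1})\big(\varphi_\beta(y_{j-1})+M_\beta\kappa\big)+\beta\,\frac{H(B_j)-H(B_{j-1})}{k^2}+o(1).
\]
The function $\varphi_\beta$ is nonincreasing and varies by at most $\beta$. So its Riemann sum exceeds $\Phi(\beta)$ by at most $\beta\kappa$, and
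\[
\sum_{j=1}^q\frac{S_j-S_{j-1}}{m_j}\le\Phi(\beta)+\frac{\beta H(\sigma)}{k^2}+(M_\beta+\beta)\kappa+o(1).
\]
By summation by parts and (\ref{pr2}), the left side equals
\[
S_q-S_0+\sum_{j=1}^{q-1}\Big(\frac1{m_{j+1}}-\frac1{m_j}\Big)(S_q-S_j)\ \ge\ \delta(\sigma)-(M_\beta-1)(\gamma-\varrho)-o(1).
\]
Together with (\ref{pr1}) this yields
\[
-\frac{\beta H(\sigma)}{k^2}\le-d(\sigma)+\Phi(\beta)-\gamma+M_\beta(\gamma-\varrho)+(M_\beta+\beta)\kappa+o(1).
\]
We have $\gamma-\varrho\le\gamma$ on $\cV$, and $\gamma-\varrho\le\kappa+o(1)$ on $\partial\cV$. Multiply by $k^2$, exponentiate, and sum over $\sigma$ using (\ref{kraft}).
\end{proof}

\section{Convergence to equilibrium}

In this section $1<c<2$, and we prove parts i) and ii) of Theorem \ref{main}.

For a reversible chain with holding probabilities at least $1/2$ and stationary law $\mu$, we have $(\trel-1)\ln2\le\tmix\le\lceil\trel\ln(4/\min\mu)\rceil$, see \cite[Chapter 12]{LP}. Here $\min\mu\ge e^{-O(k^2)}$, and both times are at least $1$. So it is enough to treat $\trel$. By (\ref{upper}), only the lower bound remains, and only when $f(\beta)>\lambda$.

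Write $f=f(\beta)$ and $a=\lambda/f<1$. Since $f<\Lambda<2\lambda$, the function
\[
\psi(z)=\lambda z-\frac{fz^2}{2}-\Big(\lambda-\frac f2\Big)\frac{(z-a)^+}{1-a}
\]
is concave and satisfies (\ref{psi}). It vanishes at $0$ and at $1$, so it is nonnegative, and $\psi(a)=\lambda^2/(2f)$. Choose
\[
\frac{\lambda^2}{2\Lambda}<\gamma<\frac{\lambda^2}{2f},
\]
and then choose $\kappa$ small.

\medskip\noindent{\bf Choice of two cliques.} Split $V$ into two halves, and let $Y$ count the $k$-cliques in one of them. The usual second moment estimate gives
\[
\frac{{\rm var}\,Y}{(\mathbb EY)^2}\le\sum_{u=2}^k\binom ku\Big(\frac{3k}{n}\Big)^up^{-\binom u2}\le\sum_{u\ge2}\Big(\frac{3k^2e^{\Lambda k/2}}{n}\Big)^u ,
\]
which is exponentially small in $k$. For a fixed $k$-set $C$, condition (\ref{count}) is independent of the event that $C$ is a clique. So the expected number of cliques in that half which violate (\ref{count}) is at most $e^{-k}\mathbb EY$. By the inequalities of Chebyshev and Markov, almost surely for large $k$ there are a clique $C$ in the first half that satisfies (\ref{count}), and a clique $C'$ in the second half. Let $\cV$ be the accessible set rooted at $C$.

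\medskip\noindent{\bf The clique $C$ is not accessible.} A subset of $C$ of size $yk$ has no free pairs, so its entropy is $\psi(y)+\kappa y+o(1)$. If $C\in\cV$, the chain of Lemma \ref{profile} contains a set $B_j$ with $|B_j|/k\in[a-\kappa,a]$. Then (\ref{pr2}) gives
\[
-\gamma-o(1)\le\delta(C)-\delta(B_j)\le-\psi(a)+(1+\lambda)\kappa+o(1),
\]
which is false for small $\kappa$.

\medskip\noindent{\bf The clique $C'$ is accessible.} Let $B\subset C'$ have size $yk$. Lemma \ref{delta}(c), with $\theta\to\infty$, gives
\[
\delta(B)\le\lambda y-\Lambda y^2/2+\kappa+o(1)\le\lambda^2/(2\Lambda)+\kappa+o(1).
\]
Also $d(B)\ge-2/k$. So, for small $\kappa$, any chain from $\emptyset$ to $C'$ with steps at most $\kappa k$ is a ladder.

\medskip\noindent{\bf Conclusion.} Both $\cV$ and its complement have $\pi_\beta$-mass at least $1$. With the test function $\one_\cV$, property (P3) and Proposition \ref{cut} give
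\[
\trel\ge\frac{1}{2\cE_\beta(\one_\cV)}\ge e^{k^2(\gamma-\Phi(\beta)-\eta_\beta-o(1))}.
\]
Let $\kappa\to0$ and $\gamma\to\lambda^2/(2f)$. By (\ref{Gam}), this proves i).

Any path from $C'$ to $C$ contains some $\sigma\in\partial\cV$, and $w_\beta(\sigma)\le w_\beta(\partial\cV)$. If $\kappa$ is so small that $\eta_\beta\le\gamma$, Lemma \ref{calc}(d) gives
\[
H_{\rm conn}/k^2\ge-\Phi(\beta)/\beta\ge E_*-\lambda/\beta .
\]
Conversely, fix $\tau$ in the support of $\nu_\beta$. By (S1), the sweep can lead from any clique to $\tau$. By (S3), it does so with $H\le\sum_i(l_i+1)=(E(\beta)+o(1))k^2$. Letting $\beta\to\infty$ proves ii). \qed

\section{A metastable phase and the algorithmic threshold}

We now prove the last three parts of the theorem, for any $c>1$. Here $\cV$ is the accessible set of the free case.

\subsection{Metastability}

\begin{lemma}\label{inside}
If $4\kappa\le\gamma$, then $\mu_0(\cV)\to1$, and $\nu_\beta(\cV)\to1$ for every $\beta\ge0$.
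\end{lemma}

\begin{proof}
Let $A$ consist of the first $yk$ vertices drawn under $\nu_\beta$, and let $S=\int_0^ys_\beta$. Each value of $A$ has probability at most $e^{-k^2(S-o(1))}$. By (\ref{kraft}), at most $e^{2k+k^2(S-\kappa)}$ sets have $d\le S-\kappa$. So $d(A)>S-\kappa$ with probability tending to $1$.

Next, cut $[0,y]$ into a fixed number of equal intervals. On each of them apply Lemma \ref{delta}(c) with $\theta=\beta m_\beta(u)$, where $u$ is the left endpoint. The energy increments are given by (\ref{asym}), and $\lambda-uf(\theta)+\theta ux_\beta(u)=s_\beta(u)$. Letting the mesh go to $0$ after $k\to\infty$, we get $\delta(A)\le S+\kappa+o(1)$.

Thus $r(A)\le2\kappa+o(1)$ with probability tending to $1$. A bounded number of these initial segments then form a ladder. For $\mu_0$, order the vertices at random and argue in the same way, with $S=\lambda y$ and $\theta=0$.
\end{proof}

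\noindent{\bf Proof of iii).} By (\ref{warm}) and stationarity, the law of $\sigma_t$ is at most $e^{o(k^2)}\bar\pi_\beta$, uniformly in $t$. So a given step leads from $\cV$ to its complement with probability at most
\begin{equation}\label{exit}
e^{-k^2(\Phi(\beta)-o(1))}\,\cE_\beta(\one_\cV)\le e^{-k^2(\gamma-\eta_\beta-o(1))}.
\end{equation}
Let $u=\min\{\beta,\eps\}$. By Lemma \ref{calc}(c), $\Phi(\beta\pm u)\le\Phi(\beta)\mp uE(\beta)+u^2/16$. Markov's inequality and Proposition \ref{cut} give
\begin{align*}
w_\beta\big(\cV\cap\{|H/k^2-E(\beta)|>\eps\}\big)&\le\sum_\pm e^{k^2(\pm uE(\beta)-u\eps)}\,w_{\beta\pm u}(\cV)\\
&\le2e^{k^2(\Phi(\beta)-u\eps/2+M_{2\beta}\gamma+\eta_{2\beta})}.
\end{align*}
Choose $\gamma$, then $\kappa$, then $\alpha$ small. Lemma \ref{inside} and a union bound over $t\le e^{\alpha k^2}$ finish the proof. \qed

\subsection{Simulated tempering}

Write $\nu_i$, $\bar\pi_i$ for $\nu_{\beta_i}$, $\bar\pi_{\beta_i}$, and put $\bar\cE_i=e^{-k^2\Phi(\beta_i)}\cE_{\beta_i}$. The tempering chain $(X_t)$ has a kernel $P$ that is reversible for $\Pi(i,\sigma)=\bar\pi_i(\sigma)$. For $g=(g_0,\dots,g_L)$, its Dirichlet form is
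\[
\cD(g)=\frac12\sum_{i=0}^L\bar\cE_i(g_i)+\frac14\sum_{i=1}^L\sum_\sigma\min\{\bar\pi_{i-1}(\sigma),\bar\pi_i(\sigma)\}\,(g_i(\sigma)-g_{i-1}(\sigma))^2 .
\]

\noindent{\bf Proof of iv)(b) and (c).} Since $\Phi(0)=\lambda$, the initial law is at most $e^{o(k^2)}\Pi$. The same then holds at all times. So the bound (\ref{exit}) on the exit probability holds with $\eta_{\bar\beta}$. If $\gamma>\alpha$ and $\kappa$ is small, the configuration stays in $\cV$ up to time $e^{\alpha k^2}$, with probability tending to $1$. It remains to see what $\cV$ contains.

For $\sigma\in\cV$ and $\theta>0$ we have $w_\theta(\sigma)\le w_\theta(\cV)$. Since $M_\theta-1\le\theta/\beta_d$, Proposition \ref{cut} and Lemma \ref{calc}(d) give
\[
H(\sigma)/k^2\ge E_*-\gamma/\beta_d-(\lambda+\eta_\theta)/\theta .
\]
Choose $\gamma\in(\alpha,\beta_d\eps)$, then $\theta$ large, then $\kappa$ small. This proves (b).

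Suppose that $\sigma\in\cV$ is a clique. Take $B_j$ in Lemma \ref{profile} with $y=|B_j|/k$ within $\kappa$ of $1/c$. By (\ref{pr2}), and Lemma \ref{delta}(c) with $\theta\to\infty$,
\[
-\gamma-o(1)\le\int_y^1(\lambda+\kappa-\Lambda u)\,du\le-\frac\Lambda2\Big(1-\frac1c\Big)^2+\kappa+\frac{\Lambda\kappa^2}{2}.
\]
This is impossible if $\gamma<\frac\Lambda2(1-1/c)^2$ and $\kappa$ is small, which proves (c). \qed

\medskip
For the rest of the section take $\gamma=\Delta^2$, and take $\kappa\le\gamma/4$ so small that $\eta_{\bar\beta}\le\gamma/2$. Then $T=e^{M_{\bar\beta}\gamma k^2}$. Put $z=1-1/T$. By Proposition \ref{cut}, (P1) and (P3), for every $i$,
\begin{equation}\label{Qsmall}
\bar\cE_i(\one_\cV)+T^{-1}\bar\pi_i(\cV)\le e^{-k^2(\gamma/2-o(1))}.
\end{equation}

\noindent{\bf Proof of iv)(a).} We first show that, for every $g$,
\begin{equation}\label{chain}
\big(\mu_0(g_0)-\nu_L(g_L)\big)^2\le e^{k^2(\gamma/16+o(1))}\,\cD(g).
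\end{equation}
Telescope along $\mu_0(g_0),\nu_0(g_0),\nu_0(g_1),\nu_1(g_1),\dots,\nu_L(g_L)$, and use Jensen's inequality on each term. The first difference is bounded by (\ref{F1}) with $\beta=0$. The differences $\nu_{i-1}(g_i)-\nu_i(g_i)$ are bounded by (\ref{F2}). For the differences $\nu_{i-1}(g_{i-1}-g_i)$, use
\[
\nu_{i-1}\le e^{k^2(\gamma/16+o(1))}\min\{\bar\pi_{i-1},\bar\pi_i\},
\]
which follows from the last claim of Proposition \ref{flow}. This proves (\ref{chain}).

Let $\zeta$ be the first time at which $H\le(E(\bar\beta)+\eps)k^2$. Define
\[
Q(g,g')=\langle g,(1-zP)g'\rangle_\Pi,\qquad U(x)=\frac1{\Pi(x)}\sum_{t\ge0}z^t\Pr(X_t=x,\ t<\zeta).
\]
The form $Q$ is symmetric and positive, with $Q(g,g)=z\cD(g)+T^{-1}\langle g,g\rangle_\Pi$. By the Markov property and telescoping,
\begin{equation}\label{green}
Q(U,g)={\rm E}\,g(X_0)-{\rm E}\big[z^\zeta g(X_\zeta)\big].
\end{equation}
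The function $U$ vanishes on the target set, which contains the support of $\nu_L$. So $\cG:=Q(U,U)=\mu_0(U_0)$. By (\ref{chain}), $\cG^2\le e^{k^2(\gamma/16+o(1))}\cG$.

Now take $g(i,\sigma)=\one_\cV(\sigma)$ in (\ref{green}). The Cauchy--Schwarz inequality for $Q$ and (\ref{Qsmall}) give
\[
{\rm E}\,z^\zeta\ge\mu_0(\cV)-\sqrt{\cG\,Q(g,g)}\ge\mu_0(\cV)-e^{-k^2(7\gamma/32-o(1))}\longrightarrow1 .
\]
Since $z^T\le1/e$, it follows that $\Pr(\zeta\le T)\to1$. \qed

\subsection{Simulated annealing}

\noindent{\bf Proof of v).} We show by induction on $i$ that the law after stage $i$ is at least
\[
T^{-i}e^{-o(k^2)}\,\nu_i(\,\cdot\mid\cB_i),\qquad\text{for some set }\cB_i\text{ with }\nu_i(\cB_i)\ge1/2.
\]
For $i=0$ this follows from (\ref{warm}), with $\cB_0=\cX$. For $i=L$ it gives v), since $T^L=\exp\{M_{\bar\beta}\bar\beta^2k^2/L\}$.

Let $\mathfrak m=\nu_{i-1}(\,\cdot\mid\cB_{i-1})$, and define
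\[
U=\frac{1}{\bar\pi_i}\sum_{t\ge0}z^t\,\mathfrak mP_{\beta_i}^t,\qquad Q(g,g')=\langle g,(1-zP_{\beta_i})g'\rangle_{\bar\pi_i}.
\]
Stage $i$ maps $\mathfrak m$ to the law $T^{-1}U\bar\pi_i$, and $Q(U,g)=\mathfrak m(g)$ for all $g$. By Lemma \ref{inside}, $\mathfrak m(\cV)\to1$. The Cauchy--Schwarz inequality and (\ref{Qsmall}) then give
\[
\cG:=\mathfrak m(U)=Q(U,U)\ge\frac{\mathfrak m(\cV)^2}{Q(\one_\cV,\one_\cV)}\ge e^{k^2(\gamma/2-o(1))}.
\]
On the other hand $\mathfrak m\le2\nu_{i-1}$ and $\bar\cE_i(U)\le2\cG$. By Jensen's inequality and (\ref{F2}),
\[
\nu_i\big((U-\cG)^2\big)\le e^{k^2(\gamma/16+o(1))}\,\cG=o(\cG^2).
\]
So $\cB_i=\{U\ge1\}$ has $\nu_i$-measure tending to $1$. On this set, $T^{-1}U\bar\pi_i\ge T^{-1}e^{-o(k^2)}\nu_i$ by (\ref{warm}). This completes the induction, and the proof of Theorem \ref{main}. \qed

\appendix

\section{The functions $\varphi_\beta$ and $\Phi$}\label{AA}

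We use the Legendre relation $f(\theta)=\min_x[I_p(x)+\theta x]$, where the minimum is attained at $x=f'(\theta)$. As $\theta$ runs over $[0,\infty)$, $f'$ decreases from $1-p$ to $0$, while $f$ and $I_p(f')$ increase from $0$ to $\Lambda$. Also $|f''|=f'(1-f')\le1/4$.

\begin{lemma}\label{calc}
Let $m_\beta(y)$ be the largest $m\le1$ with $yI_p(f'(m\beta))\le\lambda$.
\begin{itemize}
\item[(a)] The function $m_\beta$ is continuous and nonincreasing, with $m_\beta(0)=1$ and $m_\beta(1)=1/M_\beta$. We have $x_\beta(y)=f'(\beta m_\beta(y))$ and
\[
\varphi_\beta(y)=\max_{x:\ yI_p(x)\le\lambda}\big[\lambda-yI_p(x)-\beta yx\big]=\min_{0<m\le1}\frac{\lambda-yf(m\beta)}{m}.
\]
The extrema are attained at $x_\beta(y)$ and $m_\beta(y)$.
\item[(b)] The function $\varphi_\beta$ is nonincreasing, with values in $[\lambda-\beta,\lambda]$, and $\varphi_\beta^+(y)=(\lambda-yf(\beta))^+$. In particular (\ref{Gam}) holds.
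\item[(c)] $0\le\varphi_\beta(y)-\big[s_{\beta'}(y)-\beta yx_{\beta'}(y)\big]\le y(\beta-\beta')^2/8$.
\item[(d)] $-\beta E(\beta)\le\Phi(\beta)\le\lambda-\beta E_*$, and $E(\beta)\downarrow E_*$ as $\beta\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The properties of $m_\beta$ follow from the strict monotonicity of $I_p(f')$. For admissible $x$ and $m$,
\[
\frac{\lambda-yf(m\beta)}{m}\ge\frac{\lambda-yI_p(x)}{m}-\beta yx\ge\lambda-yI_p(x)-\beta yx .
\]
Take $m=m_\beta(y)$ and $x=f'(m\beta)$. Then either $m=1$ or $yI_p(x)=\lambda$. In both cases $x=x_\beta(y)$, and both inequalities are equalities.

(b) Monotonicity and the range follow from the maximum formula, in which $x=1-p$ is always admissible. The choice $m=1$ gives $\varphi_\beta(y)\le\lambda-yf(\beta)$. If $yf(\beta)\le\lambda$, then $m_\beta(y)=1$ and equality holds.

(c) By (a), $\beta\mapsto\varphi_\beta(y)$ is convex, with derivative $-yx_\beta(y)$. This derivative is $(y/4)$-Lipschitz, and the bracket is the tangent at $\beta'$.

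(d) Use $0\le s_\beta\le\lambda$ and $x_\beta\downarrow\xi$.
\end{proof}

\section{Proof of Lemma \ref{dyn}}\label{AB}

For the Metropolis chain the three properties are immediate, so consider the cavity algorithm. Let $|\tau\setminus\sigma|=j$, and let $\rho\in\cX$ satisfy $\sigma\cap\tau\subset\rho\subset\sigma\cup\tau$. Then $|\rho\setminus\sigma|+|\rho\setminus\tau|=j$. So all but at most $jk$ of the ordered pairs of $\rho$ lie in $\sigma\times\tau$. This gives $H(\sigma,\tau)\ge H(\rho)+(\tilde h-1)jk/2$. By (\ref{strong}), for large $k$,
\begin{equation}\label{jump}
e^{-\beta H(\sigma,\tau)}\le w_\beta(\rho)\,(2kn)^{-j}.
\end{equation}

Take $\rho=\sigma$. There are at most $(kn)^j$ configurations $\tau$ with $|\tau\setminus\sigma|=j$, so (P1) follows. For neighbours, $H(\sigma,\tau)\le H(\sigma)+(1+\tilde h)k/2$, which gives (P2).

For (P3), note that $\cE_\beta(\one_\cA)$ is the sum of $e^{-\beta H(\sigma,\tau)}$ over $\sigma\in\cA$ and $\tau\notin\cA$. A shortest path of neighbours from $\sigma$ to $\tau$ contains some $\rho\in\partial\cA$, and (\ref{jump}) applies to it. Given $\rho$ and $j$, there are at most $n^j$ choices of $\sigma\cup\tau$, and then at most $16^k$ choices of $(\sigma,\tau)$. Summing over $j$ and $\rho$ gives (P3). \qed

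\section{Proof of Lemma \ref{delta}}\label{AC}

Besides Kraft's inequality, we use three standard facts about prefix complexity \cite{LV}. We state them for words of length $O(k^2)$.
\begin{itemize}
\item[(K1)] If a fixed algorithm computes $\omega$ from $\omega_1$, $\omega_2$ and $O(k)$ further bits, then $K(\omega)\le K(\omega_1)+K(\omega_2)+O(k)$. Any of these words may encode a tuple of words.
\item[(K2)] A word of length $N$ with $l$ ones has $K\le\ln\binom Nl+O(\ln k)$.
\item[(K3)] $K(\omega_1,\omega_2,\omega_3)+K(\omega_3)\le K(\omega_1,\omega_3)+K(\omega_2,\omega_3)+O(\ln k)$. This is a consequence of the symmetry of information.
\end{itemize}
The $O(k)$ further bits will always list the vertices involved in increasing order, and say for each of them to which of the sets, including $C$, it belongs. The names of the vertices are not needed.

\medskip
(a) The word $\omega(\emptyset)$ is empty. The words $\omega(A)$ and $\omega(A\cup\{v\})$ differ by the insertion of $O(k)$ letters, at places determined by $O(k)$ bits. So $K$ and $\ln{\sf p}$ both change by $O(k)$.

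\medskip
(b) Let $\omega^\times$ be the word of the free pairs between $A\setminus B$ and $B\setminus A$. The word $\omega(A\cup B)$ can be computed from $\omega(A)$, $\omega(B)$ and $\omega^\times$. The word $\omega(A\cap B)$ can be computed from either $\omega(A)$ or $\omega(B)$. By (K1) and (K3),
\[
K(\omega(A\cup B))+K(\omega(A\cap B))\le K(\omega(A))+K(\omega(B))+K(\omega^\times)+O(k).
\]
With $-\ln{\sf p}$ in place of $K$, the same relation holds with equality and with no error term. By (K2), $K(\omega^\times)\le-\ln{\sf p}(\omega^\times)+O(\ln k)$. Hence
\[
\cI(A\cup B)+\cI(A\cap B)\ge\cI(A)+\cI(B)-O(k).
\]
The remaining terms of $\delta$ are submodular, because $\psi$ is concave.

\medskip
(c) Let $N$ be the number of free pairs of $B'$ that are not pairs of $B$. The pairs inside $C$ are edges, so exactly $l=H(B')-H(B)$ of these $N$ pairs are missing links. By (K1) and (K2),
\[
\cI(B')-\cI(B)\ge-\ln\Big[\binom Nl(1-p)^lp^{N-l}\Big]-O(k)\ge Nf(\theta)-\theta l-O(k).
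\]
The second inequality holds because the bracket, multiplied by $e^{-\theta l}$, is one term of the binomial expansion of $e^{-Nf(\theta)}$. Let $|B\cap C|=zk$ and $|B'\cap C|=z'k$. Then
\[
\frac N{k^2}=\int_y^{y'}u\,du-\int_z^{z'}u\,du+O(1/k),\qquad
\psi(z')-\psi(z)\le\int_z^{z'}(\lambda-uf(\theta))\,du .
\]
The last bound follows from (\ref{psi}) when $\theta\le\beta$, and it is trivial when $z'=0$. Substituting into the definition of $\delta$, the integrals over $[z,z']$ cancel, and (c) follows. The error is uniform in $\theta$ because $f\le\Lambda$. \qed

\end{document}
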